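\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\gt}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}

\begin{document}
\begin{center}
{\Large\bf \'Elashvili's conjecture in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $\gt q$ be a finite-dimensional Lie algebra over an algebraically closed field $k$ of characteristic $p\ge 0$. A covector $\chi\in\gt q^*$ gives an alternating form $\hat\chi(x,y)=\chi([x,y])$, whose radical is the stabiliser $\gt q_\chi$. The smallest value of $\dim\gt q_\chi$ is called the {\it index} of $\gt q$ and is denoted by $\ind\gt q$.

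Let $G$ be a connected reductive group over $k$ and $\gt g=\Lie G$. Vinberg's inequality \cite{P} shows that $\ind\gt g_\chi\ge\rk G$ for every $\chi$. The following statement was proposed in characteristic zero, where it governs the completeness of argument shift families on singular orbits \cite{B}.

\vskip1ex
\noindent{\bf Conjecture} (\'Elashvili). {\it One has $\ind\gt g_\chi=\rk G$ for all $\chi\in\gt g^*$.}
\vskip1ex

Yakimova \cite{Y} proved it for $\gt{gl}_n$ and, if $p\ne2$, for $\gt{so}_n$ and $\gt{sp}_{2n}$. The exceptional algebras of characteristic zero were checked on a computer by de Graaf \cite{dG}. Charbonnel and Moreau \cite{CM} gave a proof for $p=0$ that leaves only seven orbits to a separate computation. The equality is a basic ingredient in the description of the symmetric invariants of centralisers \cite{PPY}. In positive characteristic, Topley \cite{T} used it to find the maximal dimension of simple modules over centralisers in types $A$ and $C$.

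It is natural to ask whether the conjecture holds for every reductive group in every characteristic. We show that it does if $p>3$, and that it does not if $p=2$.

\begin{thmA}
Let $G$ be a connected reductive group. Assume that
\begin{itemize}
\item[(i)] $p\ne2,3$; or
\item[(ii)] $p=3$ and all simple factors of $G$ are classical; or
\item[(iii)] $p=2$ and all simple factors of $G$ are of type $A$ or $D$.
\end{itemize}
Then $\ind\gt g_\chi=\rk G$ for all $\chi\in\gt g^*$.
\end{thmA}

There is no condition on the centre or on the fundamental group, $\gt g$ need not be isomorphic to $\gt g^*$, and the stabiliser of $\chi$ in $G$ need not be smooth. For instance, the theorem covers ${\rm SL}_n$ and ${\rm PGL}_n$ with $p\mid n$, the even spin groups with $p=2$, and $E_8$ at its bad prime $5$.

\begin{thmB}
Let $p=2$ and let $G$ be a simple group of classical type. The conjecture is true for $G$ if and only if $G$ is of type $A$, of type $D$, or isomorphic to ${\rm SO}_{2n+1}$. Thus it is false for ${\rm Sp}_{2n}$ and ${\rm Spin}_{2n+1}$ with $n\ge2$ and for ${\rm PSp}_{2n}$ with $n\ge3$.
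\end{thmB}

In all these counterexamples $\ind\gt g=\rk G$. For $\gt{sp}_{2n}$ we compute the index of every stabiliser (Theorem~\ref{sp}). Together, Theorems A and B decide the conjecture for all simple classical groups in all characteristics. We do not decide it for the exceptional groups with $p=2,3$, apart from $G_2$ with $p=2$.

Section 1 reduces Theorem A to nilpotent covectors of simple factors. Sections 2--4 deal with the classical algebras. There we use covectors supported on Jordan blocks, an idea taken from \cite[Section 2]{Y}. In Sections 5 and 6 we study a generic line through a nilpotent element, as in the work of Bolsinov \cite{B} and of Kazhdan and Lusztig \cite{KL}. We prove that a counterexample forces wild ramification of the Weyl group cover of this line, and then we rule out the wild cases. Tables of nilpotent orbits are used only once, for the subregular orbit of $E_8$ with $p=5$.

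\section{Preliminaries}

The restriction of a covector to a subalgebra is denoted by the same letter. We often use the following fact of linear algebra.

\begin{itemize}
\item[(H)] Let $R$ be the radical of an alternating form, and $R'$ the radical of its restriction to a hyperplane $M$. If $R\not\subset M$, then $R'=R\cap M$. If $R\subset M$, then $R$ is a hyperplane in $R'$.
\end{itemize}

\begin{lm}\label{updown}
{\rm (a)} If $\gt q'\subset\gt q$ is a subalgebra of codimension one and $\chi\in\gt q^*$, then $\ind\gt q_\chi\le\ind\gt q'_\chi+1$.

{\rm (b)} If $\gt z\subset\gt q$ is central, then $\ind\gt q\le\ind(\gt q/\gt z)+\dim\gt z$.
\end{lm}

\begin{proof}
By (H), one of the algebras $\gt q_\chi$, $\gt q'_\chi$ has codimension one in the other. By (H) again, their indices differ by one. For (b), consider the covectors vanishing on $\gt z$.
\end{proof}

Let $K$ be a separable closure of $k(\gt q^*)$, let $\xi\in\gt q^*\otimes K$ be the generic point, and set $\cO=K[[t]]$. Fix $\chi\in\gt q^*$. With respect to the alternating form of $\chi+t\xi$, the module $\gt q\otimes\cO$ is an orthogonal sum of the radical $\gt c$ and of planes $\langle x_i,x_i'\rangle$ such that $(\chi+t\xi)([x_i,x_i'])=t^{m_i}$. Since $\chi+t\xi$ is generic, $\gt c$ has rank $\ind\gt q$.

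\begin{lm}\label{smith}
We have $\gt c/t\gt c\subset(\gt q_\chi\otimes K)_\xi$ and
$$
\dim\gt q_\chi=\ind\gt q+2\,\#\{i\mid m_i\ge1\},\qquad
\ind\gt q_\chi=\ind\gt q+2\,\#\{i\mid m_i\ge2\}.
$$
\end{lm}

\begin{proof}
The space $\gt q_\chi\otimes K$ is spanned by the reductions of $\gt c$ and of the planes with $m_i\ge1$. If $x,y$ reduce to elements $\bar x,\bar y$ of this space, then $(\chi+t\xi)([x,y])\equiv t\xi([\bar x,\bar y])$ modulo $t^2$. All the claims follow.
\end{proof}

In particular, Vinberg's inequality $\ind\gt q_\chi\ge\ind\gt q$ holds for every $p$, and a stabiliser of minimal dimension is commutative. Also $\ind\gt g\ge\rk G$, because $\gt g$ is defined over $\Z$ and the generic rank of $\hat\chi$ cannot increase under reduction modulo $p$. So only the inequality $\ind\gt g_\chi\le\rk G$ is in question.

Fix a maximal torus of $G$ and a Borel subgroup $B$ containing it. Let $\gt h$ and $\gt b=\gt h\oplus\gt n$ be their Lie algebras, $\Phi$ the root system, $e_\alpha$ the root vectors, and $h_\alpha=[e_\alpha,e_{-\alpha}]$. A covector is {\it nilpotent} if it is conjugate to one vanishing on $\gt b$. The next statement is a form of the Jordan decomposition of Kac and Weisfeiler \cite{KW}; see also \cite{ST}.

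\begin{prop}\label{jordan}
Let $G$ be as in Theorem A, and assume that all $h_\alpha$ are non-zero. Then each $\gt g_\chi$ is isomorphic to $\gt l_{\chi'}$, where $\gt l$ is the Lie algebra of a reductive subgroup of maximal rank and $\chi'\in\gt l^*$ is nilpotent.
\end{prop}

\begin{proof}
Let $\gt n^\perp\subset\gt g^*$ be the annihilator of $\gt n$. The map $G\times_B\gt n^\perp\to\gt g^*$ is proper, and its differential at a generic point of $\gt h^*$ is surjective. So we may assume that $\chi(\gt n)=0$. Set $\Psi=\{\alpha\mid\chi(h_\alpha)=0\}$. Applying positive root subgroups in the order of increasing height, we achieve $\chi(e_\alpha)=0$ for all $\alpha\notin\Psi$.

Normalise the lengths in each component of $\Phi$ so that $|\alpha|^2=1$ for the shortest roots. Then all $|\alpha|^2$ are invertible in $k$, and $\alpha\mapsto|\alpha|^2\chi(h_\alpha)$ is additive. Hence $\Psi$ is the root system of a reductive subgroup. If $\gt l$ is its Lie algebra and $\gt l'$ is the sum of the other root spaces, then $[\gt l,\gt l']\subset\gt l'$ and $\hat\chi(\gt l,\gt l')=0$. The matrix $\hat\chi(e_\alpha,e_{-\beta})$, with $\alpha,\beta\notin\Psi$ positive, is triangular with non-zero diagonal, and $\gt n$ is isotropic. Thus $\hat\chi$ is non-degenerate on $\gt l'$, and $\gt g_\chi=\gt l_\chi$. The $\gt h^*$-component of $\chi$ vanishes on $[\gt l,\gt l]$ and can be dropped.
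\end{proof}

Let $\gt s$ be the Lie algebra of a simply connected semisimple group. Denote by $\gt z(\gt s)$ the common kernel of the roots in the Lie algebra of a maximal torus. Call $\gt s$ {\it admissible} if for each nilpotent $\chi\in\gt s^*$ there is $\xi\in\gt s^*$ such that
$$
\xi(\gt z(\gt s))=0\quad\mbox{and}\quad\dim(\gt s_\chi)_\xi=\rk\gt s .
$$
By \cite{Y}, the algebras $\gt{sp}_{2n}$ and $\gt{so}_n$ are admissible for $p\ne2$; here $\gt z(\gt s)=0$.

\begin{prop}\label{isog}
Let $G$ be reductive with all $h_\alpha$ non-zero, and let $\gt s=\bigoplus\gt s_i$ be the Lie algebra of the simply connected cover of its derived group, the summands corresponding to the simple factors. Suppose that all $\gt s_i$ other than $\gt{sl}_2$ are admissible. Then $\ind\gt g_\chi=\rk G$ for each nilpotent $\chi\in\gt g^*$.
\end{prop}

\begin{proof}
The kernel $\gt z$ of $\gt s\to\gt g$ lies in $\gt z(\gt s)$ and contains no $h_\alpha$. Choose $\zeta\in\gt s^*$ that vanishes on $\gt z$ and on no $h_\alpha$. If $\gt s_i$ is admissible, let $\xi_i$ be the covector from the definition. For almost all $c\in k$, the stabiliser of $\zeta+c\xi_i$ in $(\gt s_i)_\chi$ has dimension $\rk\gt s_i$. If $\gt s_i=\gt{sl}_2$ and $p=2$, then $\gt s_i$ is the Heisenberg algebra with centre $kh_\alpha$, and $\zeta$ itself has this property.

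Adding up, we get $\ind(\gt s/\gt z)_\chi\le\rk\gt s-\dim\gt z$. The subalgebra $\gt s/\gt z\subset\gt g$ contains $[\gt g,\gt g]$ and has codimension $\rk G-\rk\gt s+\dim\gt z$. Now apply Lemma~\ref{updown}(a) repeatedly.
\end{proof}

\section{Special linear and even orthogonal algebras}

Let $U$ be a vector space of dimension $n$. If $p=2$, we also consider $V=U\oplus U^*$ with its standard alternating form $(\ ,\ )$. Then $\gt{sp}(V)$ consists of the self-adjoint operators, that is, of the matrices
$$
x=\begin{pmatrix}x_0&b\\ c&x_0^t\end{pmatrix}
$$
with $b,c$ symmetric. The algebra $\gt{so}(V)=\Lie{\rm SO}_{2n}$ is the ideal of $\gt{sp}(V)$ given by $(xv,v)=0$ for all $v$, that is, by the condition that $b,c$ are alternating. It contains $[\gt{sp}(V),\gt{sp}(V)]$ and is stable under ${\rm Sp}(V)$. We identify it with $\Lambda^2V$ by $v\wedge w=(v,\cdot)w+(w,\cdot)v$. A covector $\chi\in\gt{so}(V)^*$ then determines a self-adjoint operator $A$ by
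\begin{equation}\label{A}
\chi(v\wedge w)=(Av,w).
\end{equation}

The following normal form for a pair of alternating forms is well known.

\begin{lm}\label{normal}
Each $\chi\in\gt{so}(V)^*$ is ${\rm Sp}(V)$-conjugate to a covector $x\mapsto\tr(ax_0)$ with $a\in\gt{gl}(U)$. For this covector, $A={\rm diag}(a,a^t)$.
\end{lm}

\begin{proof}
It suffices to split $V$ into two $A$-stable Lagrangian subspaces. The generalised eigenspaces of $A$ are orthogonal, so assume that $A^m=0\ne A^{m-1}$. We have $(A^iv,v)=0$ for all $i$ and $v$, so each $k[A]v$ is isotropic. If $(A^{m-1}v,w)\ne0$, then $k[A]v\oplus k[A]w$ is non-degenerate. Pass to its orthogonal complement and use induction.
\end{proof}

In this section $\gt g$ is either $\gt{gl}(U)$, with $p$ arbitrary and $x_0:=x$, or $\gt{so}(V)$, with $p=2$. Set $\gt g'=\{x\in\gt g\mid\tr x_0=0\}$. In the second case the covector $\tr x_0$ corresponds to $A=1$, so $\gt g'$ is ${\rm Sp}(V)$-stable. In both cases we may therefore assume that $\chi(x)=\tr(ax_0)$.

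Decompose $U$ into Jordan blocks $R_i=k[u]/(u^{n_i})$, where $a$ acts on $R_i$ as $\lambda_i+u$. Let $\gt a=\bigoplus R_i\subset\gt{gl}(U)\subset\gt g$ be the algebra of multiplication operators. The torus of operators that are scalar on each block fixes $\chi$. Denote its basic characters by $\varepsilon_i$. The zero weight space of $\gt g_\chi$ is $\gt a$.

Take $\xi=(\xi_i)\in\gt a^*$ and extend it by zero to the other weight spaces of $\gt g_\chi$. Set $\alpha_i=\xi_i(u^{n_i-1})$ and, if $n_i\ge2$, $\beta_i=\xi_i(u^{n_i-2})$. We assume that
\begin{equation}\label{gen}
\mbox{the $\alpha_i$ are non-zero and pairwise distinct, and the $\beta_i$ are non-zero.}
\end{equation}

\begin{thm}\label{AD}
We have $(\gt g_\chi)_\xi=\gt a$. For any extension of $\xi$ to $\gt g$, we have $\dim(\gt g'_\chi)_\xi=n-1$.
\end{thm}

\begin{proof}
For the first claim we check that $\hat\xi$ pairs opposite non-zero weight spaces of $\gt g_\chi$ perfectly.

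The spaces of weights $\pm(\varepsilon_i-\varepsilon_j)$ consist of the maps between $R_i$ and $R_j$ commuting with $a$. They are zero unless $\lambda_i=\lambda_j$. In that case let $n_i\ge n_j$. The maps are $1\mapsto f$ and $1\mapsto u^{n_i-n_j}g$, where $f,g\in R_j$. Up to sign, their pairing is $\ell(fg)$, where
$$
\ell(y)=\xi_i(u^{n_i-n_j}y)-\xi_j(u^{n_i-n_j}y).
$$
The number $\ell(u^{n_j-1})$ equals $\alpha_i$ or $\alpha_i-\alpha_j$. It is non-zero, so the pairing is perfect.

Let $\gt g=\gt{so}(V)$. Identify $R_i^*$ with $R_i$ by means of the coefficient of $u^{n_i-1}$ in a product. Interchanging $R_j$ and $R_j^*$, we reduce the weights $\pm(\varepsilon_i+\varepsilon_j)$ to the previous case. An alternating block $b$ of weight $2\varepsilon_i$ lies in $\gt g_\chi$ if and only if $\tr(abc)=0$ for all alternating $c$. This means that $ab$ is symmetric, i.e., that $b$ is the multiplication by an element of $R_i$. The alternating multiplication operators form the space
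$$
S_i=\langle u^l\mid 0\le l<n_i,\ l\equiv n_i\bmod 2\rangle .
$$
The same holds for the weight $-2\varepsilon_i$, and the pairing is $\xi_i(bc)$ with $b,c\in S_i$. In the monomial basis its matrix vanishes below the antidiagonal. The antidiagonal entries are $\beta_i$ for even $n_i$ and $\alpha_i$ for odd $n_i$. This proves the first claim.

Suppose that some $n_i$ is non-zero in $k$. Then $\gt a\not\subset\gt g'$. Using (H) twice, we get $\gt g'_\chi=\gt g_\chi\cap\gt g'$ and $(\gt g'_\chi)_\xi=\gt a\cap\gt g'$.

Suppose now that $p$ divides all $n_i$. Then $D=d/du$ is a well-defined operator on $U$, with $\tr D=0$ and $[D,a]=1$. Hence $\chi([D,x])=-\tr x_0$, and (H) gives $\gt g'_\chi=\gt g_\chi\oplus kD$. Since $\xi([D,u^{n_i-1}])=-\beta_i\ne0$, the stabiliser $(\gt g'_\chi)_\xi$ does not contain $\gt a$. By (H), it is a hyperplane in $\gt a$.
\end{proof}

\noindent{\bf Corollary.} {\it The algebra $\gt{sl}_n$ with $n\ge3$ is admissible for all $p$. The algebra $\Lie{\rm Spin}_{2n}$ with $n\ge4$ is admissible for $p=2$.}

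\begin{proof}
For $n\ge3$, none of the linear forms $\alpha_i$, $\alpha_i-\alpha_j$, $\beta_i$ is proportional to $\xi(1)=\sum\xi_i(1)$. So (\ref{gen}) is compatible with $\xi(1)=0$. This settles $\gt{sl}_n$. The algebra $\gt s=\Lie{\rm Spin}_{2n}$ maps onto $\gt{so}(V)'$ with a one-dimensional kernel. This kernel lies in $\gt z(\gt s)$, so nilpotent covectors vanish on it, and $\gt z(\gt s)$ maps to scalar operators. Pull back $\xi$ to $\gt s$.
\end{proof}

For $p=2$, the Lie algebra of $G_2$ is isomorphic to $\gt{sl}_4/k1$; see, e.g., \cite[Section 3]{St}. The same choice of $\xi$ therefore proves the conjecture in that case too.

\section{Symplectic algebra}

In this section $p=2$. We keep the notation of Section 2 and write $\gt{sp}$, $\gt{so}$ for $\gt{sp}(V)$, $\gt{so}(V)$.

\begin{thm}\label{sp}
Let $\chi\in\gt{sp}^*$ and let $A$ be given by {\rm(\ref{A})}. Then
$$
\ind\gt{sp}_\chi=n+\#\{\mbox{nilpotent Jordan blocks of $A$ of even size}\}.
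$$
\end{thm}

\begin{proof}
The form $\hat\chi$ depends only on $\chi|_{\gt{so}}$. So we may assume that $\chi(x)=\tr(ax_0)$. Let $\xi\in\gt a^*$ satisfy (\ref{gen}).

The weight spaces of $\gt{sp}_\chi$ and $\gt{so}_\chi$ coincide except for the weights $\pm2\varepsilon_i$. A symmetric block $b$ satisfies $\tr(abc)=0$ for all symmetric $c$ if and only if $ab$ is alternating. Hence each of these two weight spaces of $\gt{sp}_\chi$ is
$$
\{b\in R_i\mid(\lambda_i+u)b\in S_i\}.
$$
If $\lambda_i\ne0$, the pairing becomes $\xi_i((\lambda_i^2+u^2)^{-1}bc)$ with $b,c\in S_i$. It is perfect by the same triangularity as before. If $\lambda_i=0$, the space is spanned by the $u^l$ with $l\not\equiv n_i\bmod2$. For odd $n_i$ the pairing $\xi_i(bc)$ is perfect, since $\alpha_i\ne0$. For even $n_i$ its kernel on each side is $ku^{n_i-1}$, since $\beta_i\neq0$.

Thus $(\gt{sp}_\chi)_\xi$ is spanned by $\gt a$ and by two vectors for each even nilpotent block of $a$. Its dimension is the number in the theorem.

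It remains to show that such $\xi$ give the minimal dimension. Let $Z$ be the centraliser of $A$ in ${\rm Sp}(V)$, and $\mathcal A$ its centraliser in ${\rm End}(V)$. Let $d\in\mathcal A$ be the projection onto $U$. Its adjoint is $d^*=1+d$. For $g\in\mathcal A^\times$ we have $g^*g=y+y^*$ with $y=g^*dg$. Hence $g\mapsto g^*g$ maps $\mathcal A^\times$ to the vector space $\{y+y^*\mid y\in\mathcal A\}$, and its differential at $1$ is surjective. Therefore $Z$ is smooth, and $\Lie Z=\mathcal A\cap\gt{sp}$ contains $\gt{so}_\chi=\mathcal A\cap\gt{so}$.

By Theorem~\ref{AD}, $\gt{so}_\chi\cdot\xi$ is the annihilator of $\gt a$ in $(\gt{so}_\chi)^*$. So $Z\cdot\gt a^*$ is dense in $(\gt{so}_\chi)^*$. Finally, $Z$ preserves $\gt{sp}_\chi$, and $[\gt{sp}_\chi,\gt{sp}_\chi]\subset\gt{so}_\chi$. Thus the stabiliser in $\gt{sp}_\chi$ of a generic covector is $Z$-conjugate to the one computed above.
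\end{proof}

For example, let $n=2$ and let $a$ be a nilpotent block of size $2$. Then $\gt{sp}_\chi$ is commutative of dimension $4$. The failure persists for the other groups of type $C$ from rank three on.

\begin{prop}\label{psp}
For $n\ge3$, the conjecture is false for ${\rm GSp}_{2n}$ and ${\rm PSp}_{2n}$.
\end{prop}

\begin{proof}
Their Lie algebras are $\gt{gsp}=\gt{sp}\oplus kd$ and $\gt{gsp}/k1$, and their ranks are $n+1$ and $n$. Let $a$ be nilpotent with blocks of sizes $2,1,\dots,1$, and let $v$ span a block of size one. The function $\psi(x)=(xv,v)$ on $\gt{sp}$ vanishes on $\gt{so}$. Define $\chi$ by $\chi(d)=0$ and $\chi(x)=\tr(ax_0)+\psi(x)$ for $x\in\gt{sp}$. Then $\chi(1)=0$, $\chi([d,x])=\psi(x)$, and $\ind\gt{sp}_\chi=n+2$.

If $v^*\in U^*$ is the basis vector dual to $v$, the operator $(v^*,\cdot)v^*$ lies in $\gt{sp}_\chi$ and not in $\Ker\psi$. By (H), $\gt{gsp}_\chi$ is the hyperplane $\gt{sp}_\chi\cap\Ker\psi$ of $\gt{sp}_\chi$.

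By the proof of Theorem~\ref{sp}, the stabiliser in $\gt{sp}_\chi$ of a generic covector is spanned by elements of $\gt{so}$ and by operators $(w,\cdot)w$ with $w\in AV$. Since $Av=0$, it lies in $\Ker\psi$. Now (H) gives $\ind\gt{gsp}_\chi=n+3$. By Lemma~\ref{updown}(b), $\ind(\gt{gsp}/k1)_\chi\ge n+2$.
\end{proof}

\section{The odd orthogonal case}

We still assume that $p=2$.

\begin{thm}\label{odd}
The conjecture is true for ${\rm SO}_{2n+1}$. It is false for ${\rm Spin}_{2n+1}$ with $n\ge2$.
\end{thm}

\begin{proof}
The Lie algebra of ${\rm SO}_{2n+1}$ is $\gt g=\gt{so}(V)\ltimes V$, where $V$ is a commutative ideal. We use induction on $n$, starting from $n=0$. Write $\chi|_V=(v,\cdot)$.

If $v=0$, then $\gt g_\chi=\gt{so}(V)_\chi\ltimes V$. By Theorem~\ref{AD}, $\gt a\ltimes V$ is the stabiliser of a covector of $\gt g_\chi$. Some element of $V^*\cong V$ has zero stabiliser in $\gt a$, so $\ind(\gt a\ltimes V)\le3n-2n$. Vinberg's inequality gives $\ind\gt g_\chi\le n$.

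Let $v\ne0$, and let $V'$ be the orthogonal complement of a hyperbolic plane containing $v$. Then $\gt{so}(V)v=v^\perp$ and
$$
\gt{so}(V)_v=\Lambda^2V'\oplus(v\wedge V')\cong\gt{so}(V')\ltimes V'.
$$
A pair $(x,w)$ lies in $\gt g_\chi$ if and only if $xv=0$ and $\chi([x,y])=(yv,w)$ for all $y\in\gt{so}(V)$. Such a $w$ exists exactly when $x\in(\gt{so}(V)_v)_\chi$, and it is unique modulo $kv$. Thus $\gt g_\chi$ is a central extension of $(\gt{so}(V)_v)_\chi$ by $kv$. By induction and Lemma~\ref{updown}(b), its index is at most $n$.

Now let $G={\rm Spin}_{2n+1}$, with simple roots $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$ and $\alpha_n=\varepsilon_n$. Set $\chi(e_{-\alpha_i})=1$ for $i\ge2$, and let $\chi$ vanish on $\gt h$ and on the other root vectors. The coefficient of $\alpha_1$ defines gradings $\gt g=\gt g_{-1}\oplus\gt g_0\oplus\gt g_1$ and $\gt g_\chi=\gt q_{-1}\oplus\gt q_0\oplus\gt q_1$. Here $\gt q_0=(\gt g_0)_\chi$ has index at least $n$, since $\gt g_0$ is a Levi subalgebra.

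The roots of $\gt g_{\pm1}$ are $\pm(\varepsilon_1+\mu)$, where $\mu$ runs over the chain
$$
\varepsilon_2,\ \dots,\ \varepsilon_n,\ 0,\ -\varepsilon_n,\ \dots,\ -\varepsilon_2 .
$$
The value $\hat\chi(e_{\varepsilon_1+\mu},e_{-\varepsilon_1-\mu'})$ is non-zero exactly when $\mu'$ immediately precedes $\mu$. Indeed, one of the two roots is then long, and the structure constant is $\pm1$. Hence $\gt q_{\pm1}=ke_{\pm\varepsilon_1+\varepsilon_2}$, and these two lines commute.

The algebra $\gt q_0$ is graded by height, so only $\gt q_0\cap\gt h$ can act non-trivially on them. The roots $\alpha_2,\dots,\alpha_n$ vanish on $\gt q_0\cap\gt h$. So does $\alpha_1$, because $\sum i\alpha_i$ is twice the spin weight. Thus $\gt g_\chi$ is the direct sum of $\gt q_0$ and a central plane, and $\ind\gt g_\chi\ge n+2$.
\end{proof}

\section{Generic lines}

In this section and the next one, $p\ne2,3$ and $G$ is a simply connected simple group of exceptional type. Then $\gt z(\gt g)=0$, and $\gt g$ has a non-degenerate invariant symmetric form $(\ ,\ )$, by which we identify $\gt g^*$ with $\gt g$.

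\begin{thm}\label{exc}
Assume that Theorem A holds for all groups of dimension less than $\dim G$, over all algebraically closed fields of characteristic $p$. Then $\gt g$ is admissible.
\end{thm}

We argue by contradiction. {\it From now on, $e\in\gt n$ is an element with $\ind\gt g_e>\rk G$.}

Let $K$, $\xi$, $\cO$, $\gt c$ and $m_i$ be as in Lemma~\ref{smith}, applied to $\gt g$ and $e$. Set $F=K((t))$ and $\gamma=e+t\xi$. Thus $\gt c$ is the centraliser of $\gamma$ in $\gt g(\cO)$.

The element $\gamma$ is regular semisimple, so its connected centraliser is a maximal torus over $F$. Let $F'$ be the splitting field of this torus and $\Gamma={\rm Gal}(F'/F)$. Let $v$ be the valuation of $F'$ with $v(t)=1$, and let $\gt m'\subset\cO'$ be its maximal ideal and its ring of integers. The valuation of a vector is the minimum of the valuations of its coordinates. Since $K$ is separably closed, $\Gamma=P\rtimes C$. Here $P$ is the wild inertia group, a $p$-group which is trivial if $p=0$, and $C$ is cyclic. The field $F_1=(F')^P$ is $K((t^{1/|C|}))$.

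Write $\gamma=\Ad(g)\lambda$ with $g\in G(F')$ and $\lambda\in\gt h(F')$. The elements $g^{-1}\sigma(g)$, $\sigma\in\Gamma$, define an embedding of $\Gamma$ in the Weyl group $W$. By means of $\Ad(g)$, we regard $\gt c$ as a lattice in $\gt h(F')^\Gamma$, where $\Gamma$ acts diagonally. For a finite-dimensional $k\Gamma$-module $M$ put
$$
M_+=(M\otimes\gt m')^\Gamma .
$$
We have $\lambda\in\gt h_+$, because $e$ is nilpotent.

\begin{lm}\label{toral}
We have $\gt c\subset\gt h_+$.
\end{lm}

\begin{proof}
Otherwise $\gt c/t\gt c$ contains a non-nilpotent element. Set $\gt q=\gt g_e\otimes\overline K$. By Lemma~\ref{smith}, the semisimple part $x\ne0$ of this element lies in $\gt q_\xi$. Write $\gt q=\gt q^x\oplus[x,\gt q]$, where $\gt q^x$ is the centraliser of $x$. The covector $\xi$ vanishes on $[x,\gt q]$. It is generic, so $\gt q_\xi$ is commutative and lies in $\gt q^x$. Hence $\hat\xi$ is non-degenerate on $[x,\gt q]$.

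The same then holds for a generic covector vanishing on $[x,\gt q]$, and so $\ind\gt q\le\ind\gt q^x$. But $\gt q^x$ is a coadjoint stabiliser in $\gt g_x$, the Lie algebra of a proper reductive subgroup of maximal rank. By assumption its index is $\rk G$, a contradiction.
\end{proof}

For $\eta\in\gt g(\cO)$, set $\partial_\eta=\sum\eta_i\,\partial/\partial\xi_i$. Here $\xi_i,\eta_i$ are linear coordinates, and $\partial/\partial\xi_i$ acts on the coefficients of Laurent series. Thus $\partial_\eta\gamma=t\eta$. These derivations of $F$ form an $\cO$-module $\cT$. They extend uniquely to $F'$ and commute with $\Gamma$.

Call a derivation $\partial$ {\it logarithmic} on a field if $v(\partial a)\ge v(a)$ for all $a$ in that field. Every $\partial\in\cT$ is logarithmic on $F_1$. Let $\cT_{\log}\subset\cT$ be the submodule of those that are logarithmic on $F'$.

The proof of the next statement rests on the isotropy of Springer fibres; cf.\ \cite[Section 3.3]{CG}.

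\begin{prop}\label{key}
There is $\partial\in\cT\setminus\cT_{\log}$ such that $\partial\lambda=0$. In particular, $P\ne1$.
\end{prop}

\begin{proof}
By Lemma~\ref{smith}, $m=m_i\ge2$ for some $i$. Set $y=t^{1-m}x_i$ and $y'=t^{1-m}x_i'$. Then $[y,\gamma]$ and $[y',\gamma]$ lie in $t\gt g(\cO)$, so they equal $\partial\gamma$ and $\partial'\gamma$ for some $\partial,\partial'\in\cT$. The identity
\begin{equation}\label{der}
\partial\gamma=[\partial g\cdot g^{-1},\gamma]+\Ad(g)\partial\lambda
\end{equation}
shows that $\partial\lambda=\partial'\lambda=0$. Moreover, $(\gamma,[y,y'])=t^{2-m}\notin\gt m'$. Assume that both derivations are logarithmic on $F'$.

Since $G/B$ is projective, $gB=hB$ for some $h\in G(\cO')$. Then $b=\Ad(h^{-1})\gamma$ lies in $\gt b(\cO')$ and in $\lambda+\gt n(F')$. For a logarithmic $k$-derivation $\delta$ of $F'$, put
$$
\varphi(\delta)=(b,h^{-1}\delta h)=(\gamma,\delta h\cdot h^{-1})\in\cO'.
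$$
We claim that $\varphi(\delta)\in\gt m'$. Indeed, $\delta$ induces a derivation of the residue field. Take the Bruhat decomposition $\bar h=u_0\dot wb_0$ of the reduction of $h$, with $u_0\in B$ unipotent, $\dot w\in G(k)$ and $b_0\in B$. It shows that $\delta\bar h\cdot\bar h^{-1}\in\gt n+\Ad(\bar h)\gt b$. This space is orthogonal to $e$, because $e\in\gt n\cap\Ad(\bar h)\gt n$.

Set $u=h^{-1}\partial h$. Since $\partial\lambda=0$, we have $\partial b=[w,b]$ for some $w\in\gt n(F')$. Then $[\Ad(h^{-1})y,b]=[u+w,b]$. Define $u'$ and $w'$ similarly. As $(b,[w,w'])=0$, we obtain
\begin{align*}
(\gamma,[y,y'])&=(b,[u+w,u'+w'])=(b,[u,u'])+(u,\partial'b)-(u',\partial b)\\
&=\partial'\varphi(\partial)-\partial\varphi(\partial')+\varphi([\partial,\partial']).
\end{align*}
The last equality follows from $\partial u'-\partial'u=h^{-1}[\partial,\partial']h-[u,u']$. All three terms of the final expression lie in $\gt m'$, a contradiction.
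\end{proof}

This already proves Theorem~\ref{exc} if $p=0$ or $p\nmid|W|$. To go further, we compare two lengths. The first one is
$$
\nu=\len_\cO(\cT/\cT_{\log}).
$$
To define the second one, for a lattice $L\subset M(F')^\Gamma$ set $L^\sharp=\{\mu\in M^*(F')^\Gamma\mid\mu(L)\subset t\cO\}$. Then $(M^*)_+\subset(M_+)^\sharp$, and we put
$$
\epsilon(M)=\len_\cO\bigl((M_+)^\sharp/(M^*)_+\bigr).
$$
Let $\omega(M)$ be the valuation of the determinant of an $\cO$-basis of $M_+$ relative to a $k$-basis of $M$. This is a variant of the weight function of Wood and Yasuda \cite{WY}. We have
\begin{equation}\label{det}
\epsilon(M)=\omega(M)+\omega(M^*)-\dim M=\epsilon(M^*).
\end{equation}
Hence, for an exact sequence $0\to M'\to M\to M''\to0$,
\begin{equation}\label{add}
\begin{split}
\epsilon(M)=\epsilon(M')+\epsilon(M'')&+\len\Coker\bigl(M_+\to M''_+\bigr)\\
&+\len\Coker\bigl((M^*)_+\to(M'^*)_+\bigr).
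\end{split}
\end{equation}

\begin{lm}\label{count}
{\rm (a)} Let $M\subset\gt h$ be a $\Gamma$-submodule. If $\cT'\subset\cT$ is a submodule such that $(\partial\lambda,M)\subset\gt m'$ for all $\partial\in\cT'$, then $\epsilon(M)\le\len(\cT/\cT')$.

{\rm (b)} The map $\partial\mapsto\partial\lambda$ sends $\cT$ onto $\gt c^\sharp$, and $\nu>\len(\gt c^\sharp/\gt h_+)\ge\epsilon(\gt h)$.
\end{lm}

\begin{proof}
The lattice $L=\gt c\cap M(F')$ is a direct summand of $\gt g(\cO)$. By (\ref{der}), $(\partial_\eta\lambda,x)=t(\eta,x)$ for $x\in L$. So $\partial\mapsto(\partial\lambda,\cdot)$ maps $\cT$ onto $L^\sharp$. By Lemma~\ref{toral}, $L^\sharp\supset(M_+)^\sharp$. The submodule $\cT'$ is mapped into $(M^*)_+$, and (a) follows.

For $M=\gt h$ we get a surjection $\cT/\cT_{\log}\to\gt c^\sharp/\gt h_+$. It is not injective, by Proposition~\ref{key}.
\end{proof}

\section{The wild case}

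We recall some standard facts on Artin--Schreier extensions. Let $F_1\subset E\subset E'\subset F'$, with $E'/E$ cyclic of degree $p$. Then $E'=E(\theta)$, where $\theta^p-\theta=f\in E$. By Hensel's lemma, $v$ is negative on the coset $\theta+E$. Call $\theta$ {\it reduced} if its valuation is maximal in this coset. Equivalently, the leading term of $f$ is not a $p$-th power in the graded ring ${\rm gr}\,E$.

For a reduced $\theta$ we have $v(\sum_{i<p}a_i\theta^i)=\min v(a_i\theta^i)$ for all $a_i\in E$. So a derivation that is logarithmic on $E$ is logarithmic on $E'$ if and only if $v(\partial\theta)\ge v(\theta)$. Note that $\partial\theta=-\partial f$. If a subgroup of $C$ preserves $E$ and $E'$, then by averaging we may take a reduced $\theta$ to be its eigenvector, with eigenvalues in $\mathbb F_p^\times$.

Suppose now that $E=F_1$ and that $E'/F$ is Galois. Then $f^{p-1}\in F$, so $v(f)=-j/(p-1)$ for an integer $j>0$. We call $j$ the {\it conductor}. A derivation $\partial\in\cT$ is logarithmic on $E'$ if and only if the element $\partial f/f\in\cO$ has valuation at least $j/p$. Therefore
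\begin{equation}\label{colength}
\mbox{the derivations logarithmic on $E'$ have colength at most $\lceil j/p\rceil$ in $\cT$.}
\end{equation}

Let $M$ be an indecomposable module over ${\rm Gal}(E'/F)=\Z/p\rtimes C$, of dimension $d\le p$. It is the space of polynomial functions of degree less than $d$ on $\mathbb F_p$, twisted by a character of $C$. Define its {\it parameter} $b\in\mathbb Q/\Z$ by the condition that $t^bM^P$ consists of invariant vectors. Then $M(F')^\Gamma$ has the $F$-basis
\begin{equation}\label{basis}
\mu_i\colon\ a\mapsto t^bf^{-i}(\theta+a)^i,\qquad v(\mu_i)=b+ij/p,\qquad 0\le i<d.
\end{equation}
The valuation of an $F$-linear combination of the $\mu_i$ is the minimum of the valuations of its terms. The leading term of each $\mu_i$ is a multiple of a vector of $M^P$.

\begin{lm}\label{eps}
Set $\rho=\frac{(d-1)j}{p(p-1)}$. Then
$$
\epsilon(M)=\sum_{i=0}^{d-1}\#\Bigl(\Z\cap\Bigl[b+\frac{ij}p,\ b+\frac{ij}p+\rho\Bigr]\Bigr).
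$$
If $p=5$ and $d=4$, then $\epsilon(M)\ge1$ for $j=3$, and $\epsilon(M)>\lceil j/5\rceil$ for $j=4$ and for $j\ge6$.
\end{lm}

\begin{proof}
Put $s_i=b+ij/p$, and let $\langle s\rangle\in(0,1]$ be congruent to $s$ modulo $\Z$. The basis (\ref{basis}) is triangular with diagonal entries $t^bf^{-i}$. Hence $\omega(M)=\sum\langle s_i\rangle+d\rho/2$. The dual module has parameter $-b-(d-1)j/(p-1)$, so the valuations of its basis vectors are the numbers $-s_i-\rho$. By (\ref{det}),
$$
\epsilon(M)=\sum\bigl(\langle s_i\rangle+\langle-s_i-\rho\rangle+\rho-1\bigr)
=\sum\bigl(\lfloor s_i+\rho\rfloor-\lceil s_i\rceil+1\bigr).
$$

Let $p=5$ and $d=4$, so that $\rho=3j/20$. For $j\ge7$ we have $\epsilon(M)\ge4\lfloor3j/20\rfloor>\lceil j/5\rceil$. If $5\nmid j$, then $\epsilon(M)$ counts the points of $b+\frac15\Z$ in $[-\rho,0]$ that lie outside one class modulo $\Z$. For $j=3,4,6$ there are at least $1,2,3$ of them, respectively.
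\end{proof}

We return to the proof of Theorem~\ref{exc}. Since $P\ne1$, the group $G$ is of type $E$ and $p\in\{5,7\}$. Let $Q$ be the root lattice, so that $\gt h=Q\otimes k$. A Sylow $p$-subgroup of $W$ is generated by a Coxeter element of a subsystem $A_{p-1}\subset A_p$, with one exception. For $E_8$ and $p=5$, it is generated by Coxeter elements of the two factors of a subsystem $A_4+A_4$, and each factor lies in some $A_5$. This leaves three possibilities.

\vskip1ex
\noindent{\bf (1)} {\it $P$ is generated by a Coxeter element of $A_{p-1}\subset A_p$.}

The roots $\varepsilon_i-\varepsilon_{p+1}$, $i\le p$, of $A_p$ are linearly independent in $\gt h$, since their Gram determinant is $p+1$. They are permuted cyclically by $P$. So $\gt h$ has an indecomposable summand of dimension $p$. By Lemma~\ref{eps} and (\ref{colength}), $\epsilon(\gt h)\ge j\ge\nu$. This contradicts Lemma~\ref{count}(b).

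\vskip1ex
\noindent{\bf (2)} {\it $G=E_8$, $p=5$, and $|P|=25$.}

Here $P=P_1\times P_2$, where $P_i$ is generated by a Coxeter element of a subsystem $\Phi_i$ of type $A_4$. Let $\gt h_i\subset\gt h$ be the span of $\Phi_i$. It is a four-dimensional indecomposable $P_i$-module. We have $\gt h_1^\perp=\gt h_2$, and $\gt h_1\cap\gt h_2=kz$ is the line of $P$-fixed vectors in either space.

The groups $P_1$ and $P_2$ are the only subgroups of order five of $P$ having non-zero fixed vectors in $Q$. So $\Gamma$ preserves $\Phi_1\cup\Phi_2$. The stabiliser of this set in $W$ is an extension of $\Z/4$ by $W(\Phi_1)\times W(\Phi_2)$. A generator of $\Z/4$ interchanges $\Phi_1$ and $\Phi_2$, and its square is the class of $-1$, which multiplies $z$ by $-1$.

Let $\tau$ generate $C$. Set $L_1=(F')^{P_2}$ and $L_2=(F')^{P_1}$. Write $L_i=F_1(\theta_i)$, where $\theta_i$ is reduced and $\theta_i^5-\theta_i=f_i$. By Hensel's lemma, we may assume that $f_i$ involves only negative powers of $t$. Note that $\alpha(\lambda)\in L_i\cap\gt m'$ for $\alpha\in\Phi_i$.

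\vskip.5ex
{\it Suppose first that $\tau$ preserves $\Phi_1$.} Then $L_i/F$ is Galois, with some conductor $j_i$, and $\gt h_i$ has parameter $0$ or $1/2$. By Lemma~\ref{count}(a) and (\ref{colength}), $\epsilon(\gt h_i)\le\lceil j_i/5\rceil$. For these two parameters, Lemma~\ref{eps} gives $\epsilon(\gt h_i)\ge1$ if $j_i=1,2$, and $\epsilon(\gt h_i)=4$ if $j_i=5$. Together with the last claim of that lemma, this shows that $j_i\le3$ and $\epsilon(\gt h_i)=1$. Since $\gt h/\gt h_1\cong\gt h_2^*$, we get $\epsilon(\gt h)\ge2$.

We have $f_i=c_it^{-j_i/4}$ with $c_i\in K^\times$. For later use, put $F_0=F$, $C_0=C$, $\theta'=\theta_2$ and $f'=f_2$.

\vskip.5ex
{\it Suppose now that $\tau$ interchanges $\Phi_1$ and $\Phi_2$.} Put $F_0=K((t^{1/2}))$ and $C_0=\langle\tau^2\rangle$, and take $\theta_2=\tau\theta_1$. The extension $L_1/F_0$ is Galois. Statements (\ref{colength}), (\ref{basis}) and Lemma~\ref{eps} apply to it, with $t^{1/2}$ and $2v$ in place of $t$ and $v$. Let $j$ be its conductor, so that $v(f_1)=-j/8$ and $v(\theta_1)=-j/40$.

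Set $M=\gt h_1+\gt h_2$. A derivation in $\cT$ that is logarithmic on $L_1$ is also logarithmic on $L_2=\tau L_1$. Hence Lemma~\ref{count}(a) gives
\begin{equation}\label{forced}
\epsilon(M)\le\lceil j/5\rceil .
\end{equation}
Over $F_0$, the module $\gt h_1$ has parameter $1/2$, and $\gt h_1/kz$ has parameter $1/2+j/4$. The module $M/kz$ is induced from $\gt h_1/kz$. Induction does not change $\epsilon$, because $F_0/F$ is totally and tamely ramified. So $N_j:=\epsilon(M/kz)$ is the number of points of $\frac12+\Z$ in
$$
\Bigl[\frac{5j}{20},\frac{7j}{20}\Bigr]\cup\Bigl[\frac{9j}{20},\frac{11j}{20}\Bigr]\cup\Bigl[\frac{13j}{20},\frac{15j}{20}\Bigr].
$$
We need the following values:
$$
\begin{array}{c|ccccccccc|cccc}
j&1&2&3&4&5&6&7&8&9&16&17&18&19\\ \hline
N_j&1&2&1&0&3&2&1&2&3&6&5&6&5
\end{array}
$$
Together with the bound $N_j\ge3\lfloor j/10\rfloor$, they show that $N_j\ge\lceil j/5\rceil$ for all $j\ge10$. We claim that $\epsilon(M)>N_j$ if $j\ge10$ or $j=7$. For this we apply (\ref{add}) to $kz\subset M$.

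Let $j\ge10$ and $\mu\in(M^*)_+$. Expand $\mu|_{\gt h_1}$ in the basis (\ref{basis}) of $\gt h_1^*$. Up to a constant, $\mu(z)$ is the coefficient of $(\theta_1+a)^3$. So $v(\mu(z))>3j/40\ge3/4$. But $((kz)^*)_+$ has a generator of valuation $1/4$ or $3/4$. Thus the second cokernel in (\ref{add}) is non-zero.

Let $j=7$. Suitable $F_0$-multiples $X_1,X_3$ of the vectors $\mu_1,\mu_3$ of $\gt h_1$ have valuations $-1/20$ and $-3/20$. Modulo $z$ these valuations increase by $7/40$. So the images of the vectors $X_i+\tau X_i$ lie in $(M/kz)_+$. The leading terms of $X_1$ and $X_3$ are multiples of $z$. The fifth power of their ratio is a $K$-multiple of $t^{1/2}$, so $\tau$ changes the sign of this ratio. Hence the leading terms of $X_i$ and $\tau X_i$ cannot cancel for both $i$, and one of the sums has valuation $-1/20$ or $-3/20$. The invariant multiples of $z$ have valuations in $\frac14+\frac12\Z$, so none of them moves this sum into $M_+$. Thus the first cokernel in (\ref{add}) is non-zero, and the claim is proved.

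It now follows from (\ref{forced}) that $j\le8$ and $j\ne2,5$. Moreover, $\epsilon(\gt h)\ge\epsilon(M)\ge2$ for $j=6,7,8$. We can write
$$
f_1=c_1t^{-j/8}+c_2t^{(4-j)/8},\qquad f_2=\zeta\bigl(c_1t^{-j/8}-c_2t^{(4-j)/8}\bigr).
$$
Here $c_1,c_2\in K$, with $c_2=0$ for $j\le4$, and $\zeta$ is a root of unity of order $8/\gcd(8,j)$. The element $\theta'=\theta_2-\zeta^5\theta_1$ generates $F'$ over $L_1$ and satisfies
$$
\theta'^5-\theta'=f':=(\zeta^5-\zeta)\theta_1-2\zeta c_2t^{(4-j)/8}.
$$
If $j=4$, then $f'=0$, which is absurd. If $j=1$ or $3$, then $v(f')=v(\theta_1)\notin5v(L_1^\times)$, so $\theta'$ is reduced. A derivation with $\partial c_1\in t\cO$ sends $\theta_1$ and $\theta'$ into $\cO'$, and so it is logarithmic on $F'$. Then $\nu\le1\le\epsilon(\gt h)$, contrary to Lemma~\ref{count}(b). So $j\in\{6,7,8\}$.

\vskip.5ex
{\it End of case} (2). In both situations we have arrived at the following.
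\begin{itemize}
\item We have $\epsilon(\gt h)\ge2$, and the conductor of $L_1/F_0$ is prime to $5$.
\item We have $F'=L_1(\theta')$, where $\theta'$ is a $C_0$-eigenvector and $v(\theta')\ge-v_0/5$. Here $v_0$ is the positive generator of $v(F_0^\times)$.
\item If $c_2\ne0$, the leading term of $f'$ is $c_2$ times a power of $t$, up to a factor in $k^\times$.
\item The elements of $\cT_0=\{\partial\in\cT\mid\partial c_1,\partial c_2\in t\cO\}$ are logarithmic on $L_1$ and send $\theta'$ into $\cO'$.
\end{itemize}
We show that $\nu\le2$, which again contradicts Lemma~\ref{count}(b).

Assume that $c_2\notin K^5(c_1)$. The homogeneous elements of ${\rm gr}\,L_1$ are the leading terms of the elements $a\theta_1^l$, $a\in F_1$. Their fifth powers have coefficients in $K^5(c_1)$. So $\theta'$ is reduced, $\cT_0\subset\cT_{\log}$, and $\nu\le2$.

Assume that $c_2\in K^5(c_1)$. Then $\partial c_2\in K\partial c_1$, so $\cT_0$ has colength at most one. Choose a reduced $C_0$-eigenvector $\theta=\theta'+a$ with $a\in L_1$. Then $v(a)\ge v(\theta')$. For $\partial\in\cT_0$, the element $\partial\theta$ lies in a fixed $C_0$-eigenspace of $L_1$ and has valuation at least $-v_0/5$. The valuations occurring in such an eigenspace form a coset of $\frac{v_0}5\Z$, and its graded pieces are one-dimensional over $K$. So the condition $v(\partial\theta)\ge0$ defines a submodule of colength at most one in $\cT_0$. This submodule lies in $\cT_{\log}$, and $\nu\le2$.

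\vskip1ex
\noindent{\bf (3)} {\it $G=E_8$, $p=5$, and $P=\langle\sigma\rangle$ has order $5$ and no non-zero fixed vectors in $Q$.}

Now $Q$ is a free module of rank two over the ring of fifth cyclotomic integers. Hence $\gt h=M_1\oplus M_2$, where the $M_i$ are indecomposable of dimension $4$. Let $b_1,b_2$ be their parameters and $j$ the conductor of $F'/F$.

We first note that {\it no root is orthogonal to $\gt h^P$}. Such a root $\alpha$ would lie in $(\sigma-1)Q+5Q=(\sigma-1)Q$. The lattice $R=\Z[\sigma]\alpha$ is a root lattice of type $A_4$. Its discriminant is $5$, so it is primitive in $Q$. Then $\alpha\in(\sigma-1)R$, which is impossible for a generator of $R$.

By Lemma~\ref{count}(b) and (\ref{colength}), $\epsilon(\gt h)<\nu\le\lceil j/5\rceil$. Lemma~\ref{eps} leaves only $j\in\{1,2,5\}$. Hence $\nu=1$, $\epsilon(\gt h)=0$ and $\gt c^\sharp=\gt h_+=(\gt h_+)^\sharp$. It follows that $\gt c=\gt h_+$ and that the dual lattice of $\gt c$ is $t^{-1}\gt c$.

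Since $\nu=1$, Proposition~\ref{key} shows that each $\mu\in\gt h_+$ equals $\partial\lambda$ for some $\partial\in\cT_{\log}$. Therefore
\begin{equation}\label{shallow}
v(\alpha(\lambda))\le v(\alpha(\mu))\quad\mbox{for all }\alpha\in\Phi,\ \mu\in\gt h_+ .
\end{equation}
The determinant of $\ad\gamma$ on $\gt g(\cO)/\gt c$ is $\prod\alpha(\lambda)$. The module $[\gamma,\gt g(\cO)]$ has colength $2\sum m_i$ in $\gt c^\perp$, and $\gt g(\cO)/(\gt c\oplus\gt c^\perp)\cong t^{-1}\gt c/\gt c$. Hence
\begin{equation}\label{disc}
8+2\sum m_i=\sum_{\alpha\in\Phi}v(\alpha(\lambda)).
\end{equation}
The left-hand side is at least $12$, since some $m_i$ is at least $2$.

Let us find the parameters. The $C$-module $\gt h^P$ is defined over $\mathbb F_5$. So the set $\{b_1,b_2\}$ is stable under multiplication by $5$, and $24b_i\in\Z$. The form $((\sigma-\sigma^{-1})^3x,y)$ on $\gt h/(\sigma-1)\gt h$ is alternating and non-degenerate. So the socle of $M_1$ is dual to the head of $M_2$, and $b_1+b_2+3j/4\in\Z$. By Lemma~\ref{eps}, the equality $\epsilon(M_i)=0$ means that the residue of $24b_i$ modulo $24$ lies in
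$$
\{1,2,3,4,5,10,15,20\}\ \ (j=1),\qquad\{5,6,7\}\ \ (j=2),\qquad\{1,2,3,4,5\}\ \ (j=5).
$$
These conditions give $\{b_1,b_2\}=\{\frac1{24},\frac5{24}\}$ for $j=1,5$, and $b_1=b_2=\frac14$ for $j=2$.

Let $j=1$ or $5$. Then $\gt h_+$ contains a vector $t^{1/24}x$ with $0\ne x\in\gt h^P$. The vector $x$ and its Frobenius conjugate span $\gt h^P$, so no root vanishes on $x$. By (\ref{shallow}), the right-hand side of (\ref{disc}) is at most $240/24=10$, a contradiction.

Thus $j=2$. Let $y_i\in\gt c$ be the vector $t^{-1}\mu_2$ of $M_i$. Both $y_i$ have valuation $1/20$, and their leading terms are multiples of two vectors spanning $\gt h^P$. By (\ref{shallow}), the right-hand side of (\ref{disc}) is at most $12$. So exactly one $m_i$ is non-zero, and it equals $2$. By Lemma~\ref{smith}, $\gt g_e$ is commutative of dimension $10$.

The vectors $y_1^{[5]},y_2^{[5]}\in\gt c$ have valuation $1/4$ and linearly independent leading terms. So they are linearly independent in $\gt c/t\gt c\subset\gt g_e\otimes K$.

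\vskip1ex
\begin{proof}[End of the proof of Theorem~\ref{exc}]
We have shown that a nilpotent $e$ with $\ind\gt g_e>\rk G$ can exist only for $G=E_8$ and $p=5$. For every such $e$, the algebra $\gt g_e$ is commutative of dimension $10$, and the fifth powers of its elements span a space of dimension at least two.

We use the following facts about $E_8$ in characteristic $5$; see \cite{HS}, \cite{LS}, and the tables of adjoint Jordan blocks in \cite{St}. The only nilpotent orbits of dimension at least $238$ are the regular one, which is dense in the nilpotent cone, and the subregular one. The latter has a representative $e'\in\gt g(1)$ with $\dim\gt g_{e'}=10$. Here $\gt g=\bigoplus\gt g(i)$ is the grading in which the branching simple root has degree $0$ and the other simple roots have degree $1$.

So $e$ is regular or subregular. Commutativity of $\gt g_x$ is a closed condition on the set of $x$ with $\dim\gt g_x=10$. In either case, therefore, $\gt g_{e'}$ is commutative, and we may take $e=e'$.

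For $i\ge0$ we have $\dim(\gt g_e\cap\gt g(i))\ge\dim\gt g(i)-\dim\gt g(i+1)$. The right-hand sides add up to $\dim\gt g(0)=10$. So these are equalities, and $\gt g_e$ has a homogeneous basis of the same degrees as in characteristic zero:
$$
1,\ 5,\ 7,\ 9,\ 11,\ 13,\ 14,\ 17,\ 19,\ 23 .
$$
On the commutative algebra $\gt g_e$, the fifth power map is additive and multiplies degrees by $5$. Its image is thus at most one-dimensional. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
We prove Theorem A by induction on $\dim G$, for all ground fields at once. Under its hypotheses, $h_\alpha=0$ only if $p=2$ and $\alpha$ is a root of a normal subgroup ${\rm PGL}_2$. Such a subgroup is a direct factor. Its Lie algebra is three-dimensional and non-commutative, so all its coadjoint stabilisers have index one. We may therefore assume that all $h_\alpha$ are non-zero.

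The hypotheses of Theorem A pass to the subgroup in Proposition~\ref{jordan}. So we may assume that $\chi$ is nilpotent. All simple factors other than $\gt{sl}_2$ are admissible, by \cite{Y}, by the Corollary to Theorem~\ref{AD}, and by Theorem~\ref{exc}. Proposition~\ref{isog} completes the proof.

Theorem B follows from Theorem A(iii), Theorem~\ref{sp}, Proposition~\ref{psp} and Theorem~\ref{odd}, in view of the isomorphism ${\rm PSp}_4\cong{\rm SO}_5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A.V.~Bolsinov, Commutative families of functions related to consistent Poisson brackets, {\it Acta Appl. Math.} {\bf 24} (1991), 253--274.

\bibitem{CM} J.-Y.~Charbonnel and A.~Moreau, The index of centralizers of elements of reductive Lie algebras, {\it Doc. Math.} {\bf 15} (2010), 387--421.

\bibitem{CG} N.~Chriss and V.~Ginzburg, {\it Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

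\bibitem{dG} W.A.~de Graaf, Computing with nilpotent orbits in simple Lie algebras of exceptional type, {\it LMS J. Comput. Math.} {\bf 11} (2008), 280--297.

\bibitem{HS} D.F.~Holt and N.~Spaltenstein, Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic, {\it J. Austral. Math. Soc. Ser. A} {\bf 38} (1985), 330--350.

\bibitem{KW} V.~Kac and B.~Weisfeiler, Coadjoint action of a semi-simple algebraic group and the center of the enveloping algebra in characteristic $p$, {\it Indag. Math.} {\bf 38} (1976), 136--151.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, Fixed point varieties on affine flag manifolds, {\it Israel J. Math.} {\bf 62} (1988), 129--168.

\bibitem{LS} M.W.~Liebeck and G.M.~Seitz, {\it Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}, Amer. Math. Soc., 2012.

\bibitem{P} D.I.~Panyushev, The index of a Lie algebra, the centraliser of a nilpotent element, and the normaliser of the centraliser, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 134} (2003), 41--59.

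\bibitem{PPY} D.~Panyushev, A.~Premet and O.~Yakimova, On symmetric invariants of centralisers in reductive Lie algebras, {\it J. Algebra} {\bf 313} (2007), 343--391.

\bibitem{ST} L.~Spice and C.-C.~Tsai, Jordan decompositions in Lie algebras and their duals, arXiv:2601.07168.

\bibitem{St} D.I.~Stewart, On the minimal modules for exceptional Lie algebras: Jordan blocks and stabilisers, {\it LMS J. Comput. Math.} {\bf 19} (2016), 235--258; arXiv:1508.02918.

\bibitem{T} L.~Topley, Invariants of centralisers in positive characteristic, {\it J. Algebra} {\bf 399} (2014), 1021--1050; arXiv:1108.2306.

\bibitem{WY} M.M.~Wood and T.~Yasuda, Mass formulas for local Galois representations and quotient singularities. I, {\it Int. Math. Res. Not.} (2015), no.~23, 12590--12619.

\bibitem{Y} O.S.~Yakimova, The centralisers of nilpotent elements in classical Lie algebras, arXiv:math/0407065; {\it Funct. Anal. Appl.} {\bf 40} (2006), 42--51.

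\end{thebibliography}

\end{document}
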